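# Interactions destroy the dynamical phase transition of a quantum particle source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butz and Spohn showed that an ideal Bose gas fed by a localized source passes from linear to exponential growth of the particle number as the source strength $\lambda$ increases. We prove that arbitrarily weak interactions remove this transition, in opposite ways in the continuum and on the lattice. In $\mathbb R^d$, a repulsive pair potential excludes exponential growth for every $\lambda$. For a large class of short-range potentials, including the Lieb–Liniger and Yukawa gases, the growth is linear and an infinite-volume steady state exists, although the model has no losses. In the Bose–Hubbard model, every nonzero interaction forces exponential growth at the maximal rate $2\lambda$, for every $\lambda>0$. We also show how the ideal-gas transition reappears as the continuum coupling tends to zero. All results concern the exact many-body dynamics.

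## 1. Model and results

Let $\mathcal F=\bigoplus_n\mathcal F_n$ be a bosonic Fock space with number operator $N$ and a number-conserving Hamiltonian $H$. Fix a one-particle unit vector $\phi$, and put $a=a(\phi)$, $n_\phi=a^*a$ and $P=|\phi\rangle\langle\phi|$. The source of [1] has Heisenberg generator
$$
\mathcal LX=i[H,X]+\mathcal DX,\qquad \mathcal DX=\lambda(2aXa^*-aa^*X-Xaa^*),\qquad\lambda>0 .
$$
We write $\langle\cdot\rangle_t$ for the expectation at time $t$. Since $\mathcal LN=2\lambda(n_\phi+1)$, the particle number grows at least like $2\lambda t$ and at most like $e^{2\lambda t}$.

### Previous results

For the ideal gas in $\mathbb R^d$, the exponential growth rate of $\langle N\rangle_t$ is
$$
\gamma=\gamma(\lambda)=\lim_{t\to\infty}\frac2t\log\|e^{t\Theta}\|,\qquad \Theta=-i\Delta+\lambda P .
$$
Butz and Spohn proved that $\gamma>0$ for large $\lambda$. They also proved linear growth for small $\lambda$ when $\phi$ is localized and $d\ge3$ [1, Theorems 3.3 and 3.5].

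Krapivsky, Mallick and Sels [2] treated the ideal gas on $\mathbb Z^d$ and found a positive threshold for exponential growth when $d\ne2$. On $\mathbb Z$ they obtained growth like $t^2$, $t^4$ and $\exp(2t\sqrt{\lambda^2-4})$ for $\lambda<2$, $\lambda=2$ and $\lambda>2$ respectively. Later work on local injection treats microscopic reservoirs [3], and fermions or spins with dephasing [4].

For interacting bosons the one-particle density matrix obeys no closed equation. General moment estimates for Lindblad equations [5, 6] give bounds that grow exponentially in time unless a damping mechanism is supplied. In mean-field models of pumped condensates, saturation is usually imposed by a nonlinear loss term [7]. To my knowledge, the long-time growth law for interacting bosons with a source and no losses was not known.

### The continuum gas

Let $d\ge1$, $\phi\in C_c^\infty(\mathbb R^d)$ and
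$$
H=K+g\mathcal V,\qquad K=\sum_i(-\Delta_i),\qquad \mathcal V=\sum_{i<j}V(x_i-x_j),\qquad 0<g\le1 .
$$
The initial state is the vacuum. No smallness is assumed for $V$; the parameter $g$ only tracks the dependence on the coupling.

Call $V=V(r)\ge0$, $r=|x|$, **repulsive** if the following two conditions hold.

- $V\in C^1(0,\infty)$, $V'\le0$, and $V'<0$ on some interval $(0,r_0]$.
- $V+r|V'|$ vanishes at infinity and lies in $L^{p_0}_{\rm loc}(\mathbb R^d)$ for some $p_0>\max(1,d/2)$.

Examples are Gaussians, radially decreasing bump functions, and $1/r$ for $d\ge2$.

**Theorem 1 (no exponential phase).** If $V$ is repulsive, then for all $\lambda$ and $g$,
$$\lim_{t\to\infty}t^{-1}\log\langle N\rangle_t=0 .$$
If $|V'(r)|\ge cr^k$ near $0$ for some $k$ and some $c>0$, then $\langle N\rangle_t$ is polynomially bounded.

For the sharp growth law we assume one of the following.

- **(a)** $V$ is repulsive, $V=O(r^{-d-5})$ at infinity, and $\liminf_{r\to0}r|V'|/V>0$. An example is the Yukawa potential $e^{-r}/r$ for $d\ge2$.
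- **(b)** $d=1$ and $V=c\delta$ with $c>0$ (the Lieb–Liniger gas).
- **(c)** $d\ge3$, $V$ is repulsive, and $\min(r,1)|V'|\asymp\min(r,1)^ke^{-\mu r}$ for some $0<k<d$ and $\mu>0$. An example is the smooth potential $1/\cosh r$.

**Theorem 2 (linear growth and steady states).** Assume (a), (b) or (c). For every $\lambda>0$ there is $C$, independent of $g$ and $t$, such that
$$
2\lambda t\le\langle N\rangle_t\le Ct/g,\qquad \langle H\rangle_t\le Ct/g .
$$
The time-averaged number of particles in $\{|x|<R\}$ is at most $C_R/g$.

In cases (a) and (b), every sequence $T\to\infty$ has a subsequence along which the states $T^{-1}\int_0^T\rho(t)\,dt$, restricted to any ball, converge in trace norm. The limit $\omega$ has finite local particle number and energy. It is stationary in the sense that $\omega(\mathcal LU_f)=0$ for all Weyl operators $U_f=e^{a^*(f)-a(f)}$ with $f\in C_c^\infty$.

Here $\omega(\mathcal LU_f)$ is defined by restricting the pair interaction to $\{|x|<R\}$ and letting $R\to\infty$.

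**Theorem 3 (what remains of the transition).** Assume (a) and $V\in L^2$, as for the Yukawa potential in $d=3$.

1. For every $\tau>0$,
$$\lim_{g\to0}\frac{\log\langle N\rangle_{\tau\log(1/g)}}{\log(1/g)}=\min(\gamma\tau,1).$$
2. If $d\ge3$, there are $\lambda_0,C>0$ such that $\langle N\rangle_t\le C\lambda t$ for all $\lambda\le\lambda_0$, all $g$ and all $t$.
3. If $d\ge3$ and $\gamma>0$, then $\liminf_{t\to\infty}\langle N\rangle_t/t\ge cg^{-1/2}$, with $c>0$ independent of $g$.

Thus the exponential growth found in [1] lasts until there are $g^{-1+o(1)}$ particles. As $g\to0$, the long-time flux stays bounded for weak sources and diverges throughout the exponential phase of the ideal gas.

### The lattice gas

Let $\mathbb L$ be a countable set containing a site $0$, and let $J$ be any bounded self-adjoint operator on $\ell^2(\mathbb L)$. Take $\phi=\delta_0$ and
$$H=d\Gamma(J)+\frac U2\sum_xn_x(n_x-1),$$
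where $d\Gamma$ denotes second quantization.

**Theorem 4 (no subexponential phase).** Let $U\ne0$ and $\lambda>0$. For every initial state with a definite particle number, including the vacuum, there is $c_*>0$ such that
$$
\langle N\rangle_t=c_*e^{2\lambda t}+O(\sqrt t\,e^{\lambda t}),\qquad \langle N-n_0\rangle_t=O(\sqrt t\,e^{\lambda t})\qquad(t\to\infty).
$$
Moreover, $\liminf_{t\to\infty}\operatorname{Prob}_t(N\ge c_*e^{2\lambda t}/2)>0$.

### Method and scope

Suppose that $n$ particles sit near the continuum source. The source then injects interaction energy at a rate of order $\lambda gn^2$, while the repulsion produces outward momentum at a rate of order $gn^2$. We measure the energy in a frame moving radially outward, fast enough that the second effect dominates. This produces a term $-gn^2$ that acts like a two-body loss.

The positive commutator used for this is due to Morawetz [8], and for repulsive many-body systems to Lavine [9]; see also [10]. Obtaining invariant states from Lyapunov bounds and time averages is standard [11]. The mechanism behind Theorem 4 is self-trapping [12], which has also been studied in dimers with pump and loss [13]. We derive it from energy conservation.

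I do not prove uniqueness of the steady state, convergence of $\langle N\rangle_t/t$, or linear growth for every potential in Theorem 1. The order of the supercritical flux is located only between $g^{-1/2}$ and $g^{-1}$.

## 2. The dynamics and Lyapunov inequalities

Let $Q_n$ be the form domain of $H$ on $\mathcal F_n$. It is the symmetric part of $H^1(\mathbb R^{dn})$ in the continuum, and all of $\mathcal F_n$ on the lattice. All operator inequalities are meant as forms on each $Q_n$.

The state is $\rho=\bigoplus\rho_n$, where
$$
\dot\rho_n=-i[H,\rho_n]-\lambda\{aa^*,\rho_n\}+2\lambda a^*\rho_{n-1}a. \tag{1}
$$
The group $e^{-itH}$ is strongly continuous on $Q_n$, and $a,a^*$ are bounded between $Q_n$ and $Q_{n+1}$. So the triangular system (1), in Duhamel form, is solved successively by Dyson series. The solution is positive. It is continuous in the norm $\|(1+K)^{1/2}\rho_n(1+K)^{1/2}\|_1$, or in trace norm on the lattice.

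Call a family $X=(X_n)$ of bounded forms on $Q_n$ *admissible* if there are bounded forms $i[H,X]_n$ on $Q_n$ that give the time derivative of $\langle e^{-itH}\Psi,X_ne^{-itH}\Psi\rangle$ for all $\Psi\in Q_n$. The Hamiltonian is admissible. So is any family of bounded operators that, together with their adjoints, preserve $Q_n$. For admissible $X$, Duhamel's formula gives
$$
\frac d{dt}\sum_{n\le M}\operatorname{tr}X_n\rho_n=\sum_{n\le M}\operatorname{tr}(\mathcal LX)_n\rho_n-2\lambda\operatorname{tr}(X_{M+1}a^*\rho_Ma). \tag{2}
$$

**Lemma 5.** Let $X\ge0$ be admissible, and suppose $\mathcal LX\le\beta X+F-G$ with $F,G\ge0$ and $\beta\ge0$. Then
$$
e^{-\beta t}\langle X\rangle_t+\int_0^te^{-\beta s}\langle G\rangle_s\,ds\le\langle X\rangle_0+\int_0^te^{-\beta s}\langle F\rangle_s\,ds .
$$

*Proof.* Drop the last term of (2), integrate, and let $M\to\infty$ by monotone convergence. ∎

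Taking $X=(N+1)^k$ shows that all moments of $N$ are locally bounded in time. The last term of (2) therefore tends to zero whenever $\|X_n\|$ is polynomially bounded. For such $X$ we have
$$
\langle X\rangle_t-\langle X\rangle_0=\int_0^t\langle\mathcal LX\rangle_s\,ds, \tag{3}
$$
provided the right side converges absolutely. In particular, $\operatorname{tr}\rho(t)=1$.

From $\mathcal DX=\lambda(a[X,a^*]+[a,X]a^*)$ we obtain
$$
\mathcal D\,d\Gamma(q)=\lambda\,d\Gamma(qP+Pq)+2\lambda\langle\phi,q\phi\rangle, \tag{4}
$$
$$
\mathcal L(XY)=(\mathcal LX)Y+X\mathcal LY+2\lambda[a,X][Y,a^*]. \tag{5}
$$

## 3. The energy in an outgoing frame

Sections 3–6 concern the continuum. Fix a ball $B\supset\operatorname{supp}\phi$. Put $S(x)=\langle x\rangle=(1+|x|^2)^{1/2}$ and $p=-i\nabla$. Then $|\nabla S|\le1$, the Hessian satisfies $S''\ge\langle x\rangle^{-3}$, and
$$
-\Delta^2S=(d-1)(d-3)\langle x\rangle^{-3}+6(d-3)\langle x\rangle^{-5}+15\langle x\rangle^{-7}. \tag{6}
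$$
Define
$$
A=d\Gamma(\nabla S\cdot p+p\cdot\nabla S),\qquad K_S=d\Gamma(p\cdot S''p),\qquad W=\sum_{i<j}w(x_i,x_j),
$$
where $w(x,y)=-2(\nabla S(x)-\nabla S(y))\cdot\nabla V(x-y)$. In case (b) this means $w=2c\langle x\rangle^{-3}\delta(x-y)$. For repulsive $V$ and $r=|x-y|$, the bound on $S''$ gives
$$
w(x,y)\ge2r|V'(r)|\int_0^1\langle x+s(y-x)\rangle^{-3}ds\ge0. \tag{7}
$$

**Lemma 6.** $A$ is admissible, and $i[H,A]=4K_S+gW-d\Gamma(\Delta^2S)$.

*Proof.* For smooth $V$ with bounded derivatives this is a direct computation. In general let $V_\epsilon=V*\eta_\epsilon$ be a mollification. Then
$$z_k\partial_lV_\epsilon=(z_k\partial_lV)*\eta_\epsilon+V*\partial_l(z_k\eta_\epsilon),$$
and the last kernel is a rescaled test function of mean zero. Hence $V_\epsilon\to V$ and $z_k\partial_lV_\epsilon\to z_k\partial_lV$ in $L^{p_0}+L^\infty$, and so in norm as forms on $H^1$. In case (b), the same form convergence follows from $H^1(\mathbb R)\subset C^{1/2}$.

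The function $w$ is a linear combination of the $z_k\partial_lV(z)$, $z=x-y$, whose coefficients are smooth with bounded derivatives. So $H_\epsilon\to H$ and $W_\epsilon\to W$ in norm as forms on $Q_n$. The unitary groups converge strongly in $\mathcal F_n$. By energy conservation they also converge strongly and boundedly in $Q_n$. Now pass to the limit in the time-integrated identity. ∎

For $\kappa>0$ we have $\pm\kappa A\le K/2+2\kappa^2N$. Therefore
$$
\mathcal E_\kappa:=H-\kappa A+(2\kappa^2+1)N\ \ge\ \tfrac12H+N. \tag{8}
$$
Write $\mathcal E_\kappa=d\Gamma(q_\kappa)+g\mathcal V$. Then $q_\kappa\phi$ is smooth, is supported in $B$, and has norm at most $C(1+\kappa^2)$. By Lemma 6,
$$
\mathcal L\mathcal E_\kappa=-\kappa(4K_S+gW)+\kappa\,d\Gamma(\Delta^2S)+g\mathcal D\mathcal V+\mathcal D\,d\Gamma(q_\kappa). \tag{9}
$$

**Lemma 7.** Let $u=V*|\phi|^2$ and $V_{ij}=V(x_i-x_j)$. Then, for every $\epsilon>0$,
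$$
\mathcal D\mathcal V\le\lambda\sum_{i\ne j}\{V_{ij},P_i\}+4\lambda\,d\Gamma(u),\qquad
\{V_{12},P_1\}\le\epsilon1_B(x_1)V_{12}+\epsilon^{-1}P_1u(x_2).
$$

*Proof.* We have $[\mathcal V,a^*]=\iint V(x-y)\phi(x)a_x^*a_y^*a_y$. Normal ordering gives
$$a[\mathcal V,a^*]=\sum_{i\ne j}V_{ij}P_i+d\Gamma(u+k),$$
where $k$ has kernel $\phi(x)V(x-y)\overline{\phi(y)}$. For singular $V$ this holds as a form identity, by mollification. The Cauchy–Schwarz inequality gives $k\le u$, which proves the first bound.

The second bound is Cauchy–Schwarz for the positive form $V_{12}$, using $P=1_BP$ and $P_1V_{12}P_1=P_1u(x_2)$. ∎

## 4. Proof of Theorem 1

In this section constants may depend on $g$, but not on $\ell$, $\epsilon$ or $\kappa$. For $0<\ell<r_0$ put
$$\sigma(\ell)=\min\Big(1,\ \inf_{\ell\le r\le r_0}r|V'(r)|\Big)>0.$$
We first claim that
$$
n_\phi^2\le C\big(\ell^dN^2+\sigma(\ell)^{-1}W+N\big). \tag{10}
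$$
Partition $B$ into finitely many sets of diameter at most $r_0$. Let $\phi_k$ be the normalized nonzero restrictions of $\phi$ to these sets. Then $P\le\sum_k|\phi_k\rangle\langle\phi_k|$, and the same inequality holds for the tensor squares. The operators $n_{\phi_k}$ commute, so
$$
n_\phi(n_\phi-1)\le\Big(\sum_kn_{\phi_k}\Big)^2\le C\sum_kn_{\phi_k}(n_{\phi_k}-1)+CN .
$$
For a two-particle vector $\Psi$, split $\langle\phi_k\otimes\phi_k,\Psi\rangle$ into the regions $|x-y|<\ell$ and $|x-y|\ge\ell$. Since $\phi_k$ is bounded, (7) gives
$$|\langle\phi_k\otimes\phi_k,\Psi\rangle|^2\le C\ell^d\|\Psi\|^2+C\sigma(\ell)^{-1}\langle\Psi,w\Psi\rangle .$$
Summing over pairs proves (10).

Take $\epsilon$ small, and set $\ell=\epsilon^{2/d}$, $\sigma=\sigma(\ell)$ and $X=N^2+\epsilon^2\mathcal E_\kappa$. By (10) and $2n_\phi N\le\epsilon N^2+\epsilon^{-1}n_\phi^2$,
$$
\mathcal L(N^2)=2\lambda(n_\phi+1)(2N+1)\le C\epsilon N^2+C(\epsilon\sigma)^{-1}W+C\epsilon^{-1}(N+1).
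$$
Since $u$ is bounded, (4), (9) and Lemma 7 give
$$
\mathcal L\mathcal E_\kappa\le-\kappa gW+2\lambda\epsilon H+C\epsilon^{-1}N^2+C(1+\kappa^2)(N+1).
$$
Choose $\kappa=C/(g\epsilon^3\sigma)$ so that the $W$ terms cancel in $\mathcal LX$. By (8),
$$
\mathcal LX\le C\epsilon X+C\epsilon^{-4}\sigma^{-2}(N+1)\le C'\epsilon X+C'\epsilon^{-9}\sigma^{-4}.
$$
Lemma 5 yields
$$\langle N^2\rangle_t\le Ct\,\epsilon^{-9}\sigma(\epsilon^{2/d})^{-4}e^{C\epsilon t}.$$
Since $\epsilon$ is arbitrary, the growth is subexponential. If $|V'|\ge cr^k$ near $0$, the choice $\epsilon=1/t$ gives a polynomial bound. ∎

## 5. Proof of Theorem 2

From now on constants do not depend on $g$. Let $h=\langle x\rangle^{-3}$ for $d\le2$, and $h=\langle x\rangle^{-d-4}$ for $d\ge3$. Put
$$N_h=d\Gamma(h),\qquad \Omega=1+K_S+W,\qquad G=K_S+gW .$$
Note that $g\Omega\le1+G$. In all three cases, $P\le1_B\le Ch$ and $u\le Ch$.

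**Lemma 8.** With $C$ independent of $\lambda$,
$$n_\phi^2\le C\Omega,\qquad \mathcal D\mathcal V\le C\lambda(\Omega+N_h).$$
In cases (a) and (b) we also have $N_h^2\le C\Omega$.

*Proof in cases (a) and (b).* Tile $\mathbb R^d$ by cubes of diameter $r_0$, or by unit intervals in case (b). Let $n_z$ be the number of particles in the cube with centre $z$. We claim that
$$
\sum_z\langle z\rangle^{-3}n_z(n_z-1)\le C(W+K_S). \tag{11}
$$
In case (a), $r|V'|\ge cV\ge c'>0$ on $(0,r_0]$, so (11) follows from (7).

In case (b), fix an interval $I$ of the tiling. Consider the region of configuration space where a given set of $n\ge2$ particles lies in $I$ and all others lie outside. Divide $I$ into $k=\lfloor n/2\rfloor\ge n/3$ equal intervals $I'$. For $y\in I'$ and $f\in H^1(I)$,
$$
k\int_{I'}|f|^2\le2|f(y)|^2+\frac2k\int_I|f'|^2 .
$$
Apply this in the variable $x_i$ with $y=x_j$. Integrate over the other variables, and sum over ordered pairs $i\ne j$ of the given particles. On the left we obtain
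$$k\sum_{I'}n_{I'}(n_{I'}-1)\ge n^2-kn\ge n^2/2.$$
Summing over the regions gives
$$
n_I(n_I-1)\le4\sum_{i\ne j}1_I(x_j)\delta(x_i-x_j)+12\,d\Gamma(p1_Ip),
$$
which implies (11).

We have $n_z\le1+\sqrt{n_z(n_z-1)}$, and both $\sum_zh(z)$ and $\sum_zh(z)^2\langle z\rangle^3$ are finite. So (11) and Cauchy–Schwarz give $N_h^2\le C\Omega$.

Next, $n_\phi(n_\phi-1)=\sum_{i\ne j}P_iP_j\le CN_h^2$, which gives the bound on $n_\phi^2$. Finally,
$$1_B(x)V(x-y)\le Cw(x,y)+Ch(x)h(y),\qquad P_1u(x_2)\le Ch(x_1)h(x_2).$$
Lemma 7 with $\epsilon=1$ now gives the bound on $\mathcal D\mathcal V$.

*Proof in case (c).* For $x\in B$, (7) gives $w(x,y)\ge c\min(|x-y|,1)^ke^{-\mu|y|}$. Also $V(x-y)\le Ce^{-\mu|y|}$. Since $k<d$, Cauchy–Schwarz gives
$$
\Big(\int|\phi(x)\Psi(x,y)|\,dx\Big)^2\le Ce^{\mu|y|}\int w(x,y)|\Psi(x,y)|^2dx .
$$
Hence $\{V_{12},P_1\}\le Cw$ and $P_1P_2\le P_11_B(x_2)\le Cw$. Sum over pairs and use Lemma 7. ∎

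### The Lyapunov inequality

By Lemma 8, $g\mathcal D\mathcal V\le C_1\lambda(1+G+N_h)$. Fix $\kappa=1+C_1\lambda$, and write $\mathcal E=\mathcal E_\kappa$ and $q=q_\kappa$. Then (9) gives
$$
\mathcal L\mathcal E\le-G+\kappa\,d\Gamma(\Delta^2S)+C_1\lambda(N_h+1)+\mathcal D\,d\Gamma(q).
$$
For $d\le2$ we have $|\Delta^2S|\le Ch$. For $d\ge3$, (6) gives $\Delta^2S\le-15h$, and hence
$$
\mathcal L\mathcal E\le-G-15N_h+C_1\lambda+\mathcal D\,d\Gamma(q)\qquad(d\ge3). \tag{12}
$$
Since $q\phi$ is supported in $B$, (4) implies $\mathcal D\,d\Gamma(q)\le N_h+C(n_\phi+1)$. In every dimension, therefore,
$$
\mathcal L\mathcal E\le-G-N_h+C(\nu+1),\qquad
\nu=\begin{cases}N_h,&d\le2,\\ n_\phi,&d\ge3.\end{cases} \tag{13}
$$
We have $\nu\le N$, and Lemma 8 gives $g\nu^2\le C(1+G)$. Using $\nu\le\delta g\nu^2+(4\delta g)^{-1}$ with $\delta$ small, we obtain
$$
\mathcal L\mathcal E\le-\tfrac12G-N_h+C\min(N+1,\ 1/g). \tag{14}
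$$
By Lemma 5 and (8),
$$
\langle N+\tfrac12H\rangle_t+\int_0^t\langle\tfrac12G+N_h\rangle_s\,ds\le Ct/g. \tag{15}
$$
This proves the upper bounds of Theorem 2. The lower bound follows from $\mathcal LN\ge2\lambda$.

### Steady states

Assume (a) or (b), and fix $g$. Let $\omega_T$ be the time-averaged state. By (15), $\sup_T\omega_T(\Omega)<\infty$.

On the Fock space over $L^2(\{|x|<R\})$ define
$$\Lambda_R=(1+N_R)^2+K_R+\mathcal V_R ,$$
where $N_R$, $K_R$ and $\mathcal V_R$ are the local particle number, Neumann kinetic energy and interaction. By Lemma 8 and its proof, $\Lambda_R\le C_R\Omega$. By Rellich's theorem, $\Lambda_R$ has compact resolvent.

The reduced density matrices $\varrho_{T,R}$ of $\omega_T$ are thus precompact in trace norm. Along a diagonal subsequence they converge to consistent density matrices $\varrho_R$, which define $\omega$. Moreover, $\operatorname{tr}\varrho_R\Lambda_R<\infty$, and $\Lambda_R^{1/2}\varrho_{T,R}\Lambda_R^{1/2}$ converges weak-$*$ to $\Lambda_R^{1/2}\varrho_R\Lambda_R^{1/2}$. Hence $\omega_T(O)\to\omega(O)$ for every local form $O$ such that $\Lambda_R^{-1/2}O\Lambda_R^{-1/2}$ is compact.

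Since $a_xU_f=U_f(a_x+f(x))$,
$$
\langle\Phi,[\mathcal V,U_f]\Psi\rangle=\frac12\iint V(x-y)\Big(\langle a_xa_y\Phi,U_fI^+_{xy}\Psi\rangle-\langle I^-_{xy}\Phi,U_fa_xa_y\Psi\rangle\Big),
$$
where $I^\pm_{xy}=\pm f(x)a_y\pm f(y)a_x+f(x)f(y)$. The kinetic and source parts of $\mathcal LU_f$ are $U_f$ times expressions of degree at most one in fields smeared with $\Delta f$ and $\phi$.

For large $R$, let $O_R$ be $\mathcal LU_f$ with the double integral restricted to $|x|,|y|<R$. This is a local form, and Cauchy–Schwarz gives
$$
|\langle\Phi,O_R\Psi\rangle|\le C\|\Lambda_R^{1/2}\Phi\|\,\|(1+N_R)^{1/2}\Psi\|+C\|(1+N_R)^{1/2}\Phi\|\,\|\Lambda_R^{1/2}\Psi\| .
$$
Since $(1+N_R)^{1/2}\Lambda_R^{-1/2}$ is compact, so is $\Lambda_R^{-1/2}O_R\Lambda_R^{-1/2}$.

In the omitted part of the integral, one variable lies in $\operatorname{supp}f$ and the other lies outside the ball. There $V(x-y)\le CR^{-1}h(x)h(y)$, so
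$$|\langle\Psi,(\mathcal LU_f-O_R)\Psi\rangle|\le CR^{-1}\langle\Psi,(1+N_h^2)\Psi\rangle .$$
These bounds and (15) allow us to apply (3) to the number-conserving part of $U_f$. This gives $|\omega_T(\mathcal LU_f)|\le2/T$. Hence $\omega(O_R)=O(1/R)$, which is the asserted stationarity. ∎

## 6. Proof of Theorem 3

**Part 2.** For $\lambda\le1$, (4) gives $\mathcal D\,d\Gamma(q)\le C_2\lambda(N_h+1)$, with $C_2$ independent of $\lambda$. If also $C_2\lambda\le15$, then (12) gives $\mathcal L\mathcal E\le C\lambda$. Apply Lemma 5.

**The unstable mode.** Let $\mathcal L_0$ be the generator with $g=0$. By (4),
$$\mathcal L_0\,d\Gamma(M)=d\Gamma(\Theta M+M\Theta^*)+2\lambda\langle\phi,M\phi\rangle .$$
By Duhamel's formula, $e^{t\Theta}-e^{-it\Delta}$ is compact, so $e^{t\Theta}$ has essential growth bound $0$. When the growth bound of a semigroup exceeds its essential growth bound, it equals the real part of an eigenvalue of the generator [14, Corollary IV.2.11].

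So if $\gamma>0$, there is a unit vector $\psi$ with
$$\Theta\psi=\alpha\psi,\qquad \gamma=2\operatorname{Re}\alpha=2\lambda|\langle\phi,\psi\rangle|^2 .$$
It is a multiple of $(\alpha+i\Delta)^{-1}\phi$, and hence a Schwartz function. Put $b=a(\psi)$ and $Z=b^*b$. Then $\mathcal L_0Z=\gamma(Z+1)$. Induction using (5) gives, for polynomials $f$,
$$
\mathcal L_0f(Z)=\gamma(Z+1)\big(f(Z+1)-f(Z)\big). \tag{16}
$$
This holds for all functions $f$, because $Z$ has finite spectrum in each sector.

**Part 1.** We use the elementary bound
$$
\big\|V_{12}\,(|f\rangle\langle f|)_1\big\|\le\|V\|_2\|f\|_\infty\|f\|_2. \tag{17}
$$
Fix $\beta>\gamma$. Put $\phi_s=e^{s\Theta}\phi$ and
$$M=1+2\lambda\int_0^\infty e^{-\beta s}|\phi_s\rangle\langle\phi_s|\,ds,\qquad Y=d\Gamma(M).$$
The domain of $\Theta^k$ is $H^{2k}$. So all Sobolev norms of $\phi_s$, and also $\|\phi_s\|_\infty$, are $O(e^{\beta's/2})$ for every $\beta'>\gamma$. It follows that $Y$ is admissible and $N\le Y\le CN$. By (17), $\|[\mathcal V,Y]\|\le Cn^2$ on $\mathcal F_n$.

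Integration by parts gives $\Theta M+M\Theta^*=\beta(M-1)$. By (5),
$$\mathcal L(Y^2)\le2\beta Y^2+C(N+1)+CgN^3 .$$
Let $0<\epsilon<1$ and $L=\lceil\epsilon/g\rceil$. Define $X=Y^2$ on $\{N<L\}$ and $X=L^2$ on $\{N\ge L\}$. On $\mathcal F_L$ we have $X\le Y^2$, so $\mathcal LX\le\mathcal L(Y^2)$ on $\{N<L\}$. On $\{N\ge L\}$ we have $\mathcal LX=0$. Thus
$$\mathcal LX\le(2\beta+C\epsilon)X+C_\epsilon .$$
Since $\epsilon$ and $\beta>\gamma$ are arbitrary, Lemma 5 gives
$$
\langle\min(N,1/g)^2\rangle_t\le C_\beta e^{2\beta t}\qquad\text{for all }\beta>\gamma. \tag{18}
$$
Inserting (18) into (14) yields $\langle N\rangle_t\le C_\beta e^{\beta t}$. Together with (15), this proves the upper bound in Part 1.

If $\gamma=0$, the lower bound follows from $\langle N\rangle_t\ge2\lambda t$. Suppose $\gamma>0$, and now take $L=\lceil1/g\rceil$. Define $X'=Z+1$ on $\{N<L\}$ and $X'=L+1$ on $\{N\ge L\}$. Then $X'\le N+1$, and
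$$\mathcal LX'\ge\gamma X'-Cg\min(N,1/g)^2 .$$
On $\{N<L\}$ this follows from (16), (17) and the fact that $X'\ge Z+1$ on $\mathcal F_L$. On $\{N\ge L\}$ it follows from $L+1\le3/g$.

By (3) and (18),
$$\langle N+1\rangle_t\ge e^{\gamma t}\big(1-C_\beta\,g\,e^{(2\beta-\gamma)t}\big).$$
If $\gamma\tau<1$, choose $\beta$ with $(2\beta-\gamma)\tau<1$. At $t=\tau\log(1/g)$ the right side is then $(1-o(1))g^{-\gamma\tau}$. The case $\gamma\tau\ge1$ follows because $\langle N\rangle_t$ increases with $t$.

**Part 3.** By (13), Lemma 5, Lemma 8 and $\mathcal LN=2\lambda(n_\phi+1)$,
$$
\int_0^t\langle N_h+gN_h^2\rangle_s\,ds\le C\langle N\rangle_t. \tag{19}
$$
We need a version of $N_h$ that commutes with $Z$. Put
$$\tilde h=P_\psi+(1-P_\psi)h(1-P_\psi),\qquad \tilde N=d\Gamma(\tilde h),\qquad P_\psi=|\psi\rangle\langle\psi| .$$
Since $P_\psi\le Ch$, we have $\tilde h\asymp h$, and hence $\tilde h\otimes\tilde h\asymp h\otimes h$. In particular, (19) also holds with $\tilde N$ in place of $N_h$.

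We have $[Z,\mathcal V]=b^*F-F^*b$, where
$$F=[b,\mathcal V]=\iint V(x-y)\overline{\psi(x)}\,a_y^*a_ya_x .$$
The assumptions on $V$ and the rapid decay of $\psi$ give
$$\int V(x-y)^2|\psi(x)|^2h(x)^{-1}dx\le Ch(y)^2 .$$
By Cauchy–Schwarz,
$$
|\langle\Phi,F\Psi\rangle|\le C\|N_h^{1/2}\Phi\|\Big(\iint h(x)h(y)\|a_xa_y\Psi\|^2\Big)^{1/2}\le C\|\tilde N^{1/2}\Phi\|\,\|\tilde N\Psi\| .
$$
Decompose $\Psi=\sum_j\Psi_j$ with $Z\Psi_j=j\Psi_j$. The matrix element $\langle\Psi_j,[\sqrt Z,\mathcal V]\Psi_l\rangle$ vanishes unless $0<|j-l|\le2$. In that case it equals
$$\frac{\langle\Psi_j,[Z,\mathcal V]\Psi_l\rangle}{\sqrt j+\sqrt l}.$$
Also $\|\tilde N^{1/2}b\Psi_j\|\le\sqrt j\,\|\tilde N^{1/2}\Psi_j\|$. Summing over $j$ and $l$ gives
$$
|\langle\Psi,[\sqrt Z,\mathcal V]\Psi\rangle|\le C\|\tilde N^{1/2}\Psi\|\,\|\tilde N\Psi\| .
$$
By (16), $\mathcal L_0\sqrt Z\ge\gamma/2$. So (3) and (19) give
$$
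\frac{\gamma t}2\le\langle\sqrt Z\rangle_t+Cg\Big(\int_0^t\langle\tilde N\rangle_sds\Big)^{1/2}\Big(\int_0^t\langle\tilde N^2\rangle_sds\Big)^{1/2}\le\langle N\rangle_t^{1/2}+C\sqrt g\,\langle N\rangle_t .
$$
Divide by $t$, and note that $\langle N\rangle_t^{1/2}=o(t)$ by Theorem 2. ∎

## 7. Proof of Theorem 4

All operators in this section have polynomially bounded norms on the sectors, so (3) applies. Put $m=N-n_0$, and let
$$\mathcal R=\tfrac12\sum_{x\ne y}n_xn_y$$
count the pairs of particles on different sites. Then $n_0m\le\mathcal R\le mN$. With $\theta=1+\|J\|/|U|$, define
$$
D=\tfrac12N(N-1)-\frac HU+\theta(N+1)=\mathcal R+d\Gamma\Big(\theta-\frac JU\Big)+\theta .
$$
The first expression shows that $D$ commutes with $H$. The second shows that
$$\mathcal R+N+1\le D\le\mathcal R+2\theta(N+1).$$

**Growth of $D$.** Adding a particle at $0$ increases $\mathcal R$ by $m$, so $\mathcal D\mathcal R=2\lambda(n_0+1)m\le2\lambda D$. With (4) this gives
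$$\mathcal LD\le2\lambda D+4\lambda\theta(N+1).$$
Since $\langle N+1\rangle_t\le e^{2\lambda t}\langle N+1\rangle_0$, we obtain
$$
\langle D\rangle_t\le(1+4\lambda\theta t)\,e^{2\lambda t}\langle D\rangle_0. \tag{20}
$$
Thus $D$, although quadratic in the occupation numbers, grows only at rate $2\lambda$.

**The current out of the source.** Let $v=(1-P)J\delta_0$. We have $\mathcal Dm=0$, so
$$\mathcal Lm=i\big(a^*a(v)-a^*(v)a\big).$$
Moreover,
$$\|a^*a(v)\Psi\|^2\le\|J\|^2\langle\Psi,(n_0+1)m\Psi\rangle\le\|J\|^2\langle\Psi,D\Psi\rangle .$$
By (20), the current $j(t)=\frac d{dt}\langle m\rangle_t$ satisfies
$$
|j(t)|\le C\langle D\rangle_0^{1/2}\sqrt{1+t}\;e^{\lambda t},
$$
with $C$ independent of the initial state. This gives the asserted bound on $\langle m\rangle_t$.

Next,
$$\frac d{dt}\langle n_0+1\rangle_t=2\lambda\langle n_0+1\rangle_t-j(t).$$
Solving this equation gives the asserted expansion of $\langle N\rangle_t$, with
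$$
c_*=\langle n_0+1\rangle_0-\int_0^\infty e^{-2\lambda s}j(s)\,ds\ \ge\ \langle n_0+1\rangle_0-C'\langle D\rangle_0^{1/2}. \tag{21}
$$
Here $C'$ is also independent of the initial state.

**Positivity of $c_*$.** Let $\rho(0)$ have $n$ particles. In the normalized state proportional to $a^{*k}\rho(0)a^k$ we have $n_0\ge k$, $m\le n$ and $N=n+k$. Hence $\langle D\rangle=O(k)$ in this state. Fix $k$ so large that the right side of (21) is strictly positive for it.

The operators in (1) are bounded on each sector, so as $t\downarrow0$,
$$
\rho_{n+k}(t)=\frac{(2\lambda t)^k}{k!}\big(a^{*k}\rho(0)a^k+O(t)\big)
$$
in trace norm. For some small $t_0>0$, the right side of (21) is therefore also strictly positive for the normalized state proportional to $\rho_{n+k}(t_0)$. The evolution is linear and preserves positivity, and $\rho(t_0)\ge\rho_{n+k}(t_0)\ne0$. Hence $c_*>0$.

**Positive probability.** We have
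$$\mathcal L[(N+1)(N+2)]=4\lambda(n_0+1)(N+2)\le4\lambda(N+1)(N+2),$$
so $\langle N^2\rangle_t\le Ce^{4\lambda t}$. The Paley–Zygmund inequality gives the last assertion. ∎
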